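# Squares of paths in tournaments: a short induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão proved, using the regularity lemma, that every $n$-vertex tournament contains the square of a path on $c_\varepsilon n^{1-\varepsilon}$ vertices. We obtain $n/2$ vertices by an induction of a few lines. A second, slightly longer induction gives the optimal bound $\lceil 2n/3\rceil$ of Draganić et al. An independent appendix treats higher powers.

## 1. Introduction

We write $x\to y$, and say that $x$ *beats* $y$, if $xy$ is an edge of a tournament. The *$k$th power of a path* is a sequence of distinct vertices $x_1\dots x_m$ with $x_i\to x_j$ whenever $i<j\le i+k$. For $k=2$ we call it a *square path*. We give a simple proof of the following theorem.

**Theorem (Girão [3]).** *For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that every tournament on $n$ vertices contains a square path on at least $c_\varepsilon n^{1-\varepsilon}$ vertices.*

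### Previous results

Yuster [6] had proved the lower bound $n^{0.295}$. Soon after Girão's paper, Korándi and Scott proved a linear bound for every fixed $k$, and Draganić, Munhá Correia and Sudakov [2] improved its constant.

The best result for squares, and the simplest proofs I know of, are in the paper of Draganić, Dross, Fox, Girão, Havet, Korándi, Lochet, Munhá Correia, Scott and Sudakov [1]. It contains two proofs that imply Girão's theorem, both using median orders.

- The first finds the $k$th power of a path of length $n/(2^{4k+6}k)$. It combines a Kővári–Sós–Turán count, the existence of large transitive subtournaments, and an embedding along intervals of the order.
- The second finds a square path on $\lceil 2n/3\rceil$ vertices, which is optimal. After establishing local properties of median orders, it defines "bad indices" and eliminates them by a second extremal choice among median orders. It then selects a subsequence and checks by cases that this is a square path.

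### What is new

The bounds for squares are known; the proofs are new.

**Theorem 1** gives $n/2$ vertices, and hence Girão's theorem with $c_\varepsilon=1/2$ for all $\varepsilon$. The idea is to prescribe the first two vertices of the path. An induction then works on an arbitrary median order, and each step looks at only four vertices. It needs no counting lemma, no second extremal choice and no final check of a subsequence. Section 2 is the entire proof.

**Theorem 2** recovers the optimal bound by the same idea, again without those steps.

Median orders were developed as an embedding tool by Havet and Thomassé [5]. Rotating a directed triangle inside a median order, and using this to see that the triangle beats the next vertex, comes from [1, Section 4]. Everything we use is proved below.

## 2. The proof

A *median order* of a tournament is an ordering of its vertices with as many forward edges as possible. Rearranging a block of consecutive vertices affects only the edges inside that block. This has three immediate consequences for a median order.

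1. Every block is a median order of the subtournament it spans. Replacing it by another median order of that subtournament leaves the whole order median.
2. Every vertex beats the next one, since otherwise swapping them gains a forward edge.
3. If a block $abc$ is a directed triangle $a\to b\to c\to a$, then replacing it by $bca$ or $cab$ leaves the order median, since each of these *rotations* has two forward edges.

**Theorem 1.** *For every median order of a tournament on $n\ge2$ vertices, there is a square path on at least $n/2$ vertices that starts with the same two vertices as the order.*

*Proof.* We use induction on $n$. If $n\le4$, the first two vertices suffice, by (2). Otherwise write the order as $abcdW$, where $W$ lists the remaining vertices. By (2), $a\to b\to c$.

Suppose $a\to c$. Induction applied to the median order $bcdW$ gives a square path $bc\dots$ on at least $(n-1)/2$ vertices. Put $a$ in front of it.

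Suppose $c\to a$. By (3), both $bcadW$ and $cabdW$ are median orders. The first shows that $a\to d$, by (2). The second shows that $bdW$ is a median order, by (1). Induction applied to $bdW$ gives a square path $bd\dots$ on at least $(n-2)/2$ vertices. Put $a$ in front of it. ∎

Since $n/2\ge\frac12 n^{1-\varepsilon}$ and the case $n=1$ is trivial, this proves Girão's theorem.

## 3. The optimal constant

To replace $1/2$ by $2/3$, we let the induction choose the median order as well as the path.

**Theorem 2.** *Every tournament $T$ on $n\ge2$ vertices has a square path on at least $2n/3$ vertices that starts with the same two vertices as some median order of $T$.*

*Proof.* We use induction on $n$. For $n\le3$, take the first two vertices of a median order. For $n=4$, take a median order $abcd$. Either $abc$ is a square path, or it is a directed triangle and then $abd$ is a square path by (3) and (2). Now let $n\ge5$.

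*Case 1: no median order starts with a directed triangle.* Let $a$ be the first vertex of a median order. By induction, $T-a$ has a median order $uvW$ and a square path $P=uv\dots$ on at least $2(n-1)/3$ vertices. By (1), $auvW$ is a median order of $T$. So $a\to u\to v$, and $a\to v$ by the assumption of this case. Take the path $aP$.

*Case 2: some median order starts with a directed triangle $\Delta$.* By induction, $T-\Delta$ has a median order $uvW$ and a square path $P=uv\dots$ on at least $2n/3-2$ vertices. By (1) and (3), $abcuvW$ is a median order of $T$ for each rotation $abc$ of $\Delta$. Hence every vertex of $\Delta$ beats $u$, by (2). Some vertex of $\Delta$ beats $v$, since otherwise moving $v$ to the front would gain three forward edges and lose one. Choose a rotation $abc$ with $b\to v$, and take the path $abP$. ∎

Yuster's example [6] shows that this is best possible. Place $\lfloor n/3\rfloor$ directed triangles and at most two single vertices in a row, and direct all edges between different parts forwards. A square path containing a whole triangle would visit its three vertices consecutively, which is impossible. So every square path has at most $n-\lfloor n/3\rfloor=\lceil 2n/3\rceil$ vertices.

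## Appendix: higher powers

Nothing above depends on this appendix. In his concluding remarks, Girão states that the bound $c_{\varepsilon,k}n^{1-\varepsilon}$ holds for $k$th powers. The next theorem covers that statement too.

**Theorem 3.** *For $k\ge1$, every tournament on $n$ vertices contains the $k$th power of a path on at least $n/(2^{2k+6}k)$ vertices.*

The embedding scheme is that of [1, 2], and I do not claim that this proof is simpler than theirs. The new ingredient is the lemma below, which lowers the exponent from $4k+6$ to $2k+6$. A bound $n/2^{(2+o(1))k}$ is quoted in [4] with attribution to [1]. However, the explicit bounds in both papers have exponent $4k+6$, and [1] reports about $3.9k$ after optimisation.

Write $z_+=\max(z,0)$. Call a vertex set *transitive* if it spans a transitive tournament.

**Lemma.** *Let $k\ge1$ and let $X$ be a nonempty set of vertices in a tournament. There is a random transitive set $K\subseteq X$ such that, for every $S\subseteq X$,*
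$$\Pr\bigl(|K|=k\text{ and }K\subseteq S\bigr)\ \ge\ \left(\frac{(|S|-2^{k-1}+1)_+}{|X|}\right)^{k}.$$

*Proof.* We use induction on $k$. Choose $v\in X$ uniformly at random. For $k=1$, take $K=\{v\}$.

For $k\ge2$, let $X_1$ and $X_2$ be the in- and out-neighbourhoods of $v$ in $X$. With probability $|X_i|/|X|$, let $K$ consist of $v$ and the random set given by induction for $X_i$ and $k-1$. With the remaining probability $1/|X|$, let $K=\varnothing$. In every case $K$ is transitive.

Fix $S$, and condition on a choice of $v\in S$. Put
$$\sigma=(|S|-2^{k-1}+1)_+,\qquad \sigma_i=(|S\cap X_i|-2^{k-2}+1)_+ .$$
Then $\sigma_1+\sigma_2\ge\sigma$, and $\sigma_i=0$ if $X_i$ is empty. The conditional probability of the event in the lemma is at least
$$\sum_{i:\,X_i\ne\varnothing}\frac{|X_i|}{|X|}\left(\frac{\sigma_i}{|X_i|}\right)^{k-1}\ \ge\ \left(\frac{\sigma}{|X|}\right)^{k-1},$$
by Jensen's inequality with the remaining weight placed at $0$. Finally, $\Pr(v\in S)\ge\sigma/|X|$. ∎

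*Proof of Theorem 3.* Put $r=4k$, $s=2^kr$ and $t=2^{k+1}s$. We must find a $k$th power of a path on at least $n/(8t)$ vertices, so we may assume $n\ge t$. Cut a median order into consecutive blocks $B_1,\dots,B_m$ of size $t$, where $m=\lfloor n/t\rfloor$, and ignore the remainder.

*Claim. If $i+r\le m$, then every $s$-set $X\subseteq B_i$ contains a transitive $k$-set with at least $s$ common out-neighbours in one of $B_{i+1},\dots,B_{i+r}$.*

Let $Y=B_{i+1}\cup\dots\cup B_{i+r}$. If $x\in X$ beats exactly $d$ vertices of $Y$, then moving $x$ to just after $Y$ gains at least $rt-d$ forward edges and loses at most $d+t$. Hence $d\ge(r-1)t/2$.

Choose $y\in Y$ uniformly, and let $S_y$ be its set of in-neighbours in $X$. We have just shown that $\mathbb E|S_y|/s\ge\frac12-\frac1{2r}$. Also $2^{k-1}/s=\frac1{2r}$. Choose $K$ as in the lemma, independently of $y$. Since $z\mapsto (z_+)^k$ is convex and nondecreasing,
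$$\Pr\bigl(|K|=k\text{ and }K\subseteq S_y\bigr)\ge\Bigl(\frac12-\frac1r\Bigr)^k=2^{-k}\Bigl(1-\frac1{2k}\Bigr)^k\ge2^{-k-1}.$$
So some transitive $k$-set in $X$ has at least $2^{-k-1}rt=rs$ common out-neighbours in $Y$. At least $s$ of them lie in one block, which proves the claim.

Start with any $s$-subset of $B_1$, and apply the claim for as long as possible, each time to $s$ of the common out-neighbours just found. The last $s$-set also contains a transitive $k$-set, by the lemma with $S=X$. We obtain disjoint transitive $k$-sets $K_1,\dots,K_q$ such that every vertex of $K_h$ beats every vertex of $K_{h+1}$. Listing them in turn, each in its transitive order, gives the $k$th power of a path on $qk$ vertices.

The block $B_i$ containing $K_q$ satisfies $i\le1+(q-1)r$ and $i+r>m$, so $m\le qr$. Therefore $n<2mt\le2qrt=8t\cdot qk$, as required. ∎
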